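\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hus}{H}
\DeclareMathOperator{\Ber}{B}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{An Elementary Proof of the Optimal Remainder Estimates\\
in the Quantization of Complex Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
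Aschieri, Ruba and Solovej showed that in the Berezin--Toeplitz quantization of
$\CP^{d-1}$ the error in the expansion of a product of Toeplitz operators is
bounded by the first omitted term. We give a short proof of their theorem, with
the same constants and the same regularity, which needs no representation theory.
Once the star product is written with flat derivatives of homogeneous functions on
$\C^d$, a single integration by parts turns the expansion into a telescoping sum
whose remainder is a sum of two squares. The same calculus gives their expansion
of the Berezin transformation.
\end{abstract}

\section{Introduction}

This paper concerns the errors made in truncating the semiclassical expansions of
quantization on $\CP^{d-1}$, $d\geq2$. Aschieri, Ruba and Solovej \cite{ASR}
found that these errors obey a rule familiar from alternating series: they are
controlled by the first term left out. Their argument rests on harmonic analysis
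on $\mathrm{SU}(d)$. Our purpose is to obtain the same estimates from Euler's
identity for homogeneous functions and the divergence theorem.

Let us recall the setting. For $m\in\N_0$ and $z\in\CP^{d-1}$, let
$|z\rangle\langle z|$ be the orthogonal projection in $\Sym^m(\C^d)$ onto the
$m$th tensor power of the line $z$. We give $\CP^{d-1}$ the metric inherited from
the unit sphere and the invariant probability measure $dz$. The quantization of an
integrable function $f$ and the Husimi function of an operator $T$ are
\begin{equation}\label{eq:Op}
 \Op_m[f]=d_m\int_{\CP^{d-1}}f(z)\,|z\rangle\langle z|\,dz,\qquad
 \Hus_m[T](z)=\Tr\big(T|z\rangle\langle z|\big),
\end{equation}
where $d_m=\binom{m+d-1}{m}$. The composition $\Ber_m=\Hus_m\Op_m$ is the Berezin
transformation \cite{Berezin}.

On general compact K\"ahler manifolds the Berezin transformation of a smooth
function has an asymptotic expansion as $m\to\infty$ \cite{KS}. In the present
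case it involves only the Laplacian $\Delta$ and the numbers $\upsilon_{m,n}$
defined by
\begin{equation}\label{eq:upsilon}
 \prod_{k>m}\Big(1+\frac{t}{k(k+d-1)}\Big)=\sum_{n=0}^\infty\upsilon_{m,n}t^n .
\end{equation}

\begin{theorem}[\cite{ASR}]\label{thm:1}
Let $m\in\N_0$, $N\in\N$, and assume that
$f,\Delta f,\dots,\Delta^Nf\in L^1(\CP^{d-1})$. Then for $1\leq p\leq\infty$:
\begin{equation}
 \Big\|\Ber_m[f]-\sum_{n=0}^{N-1}\upsilon_{m,n}(\tfrac14\Delta)^nf\Big\|_{L^p}
 \leq\upsilon_{m,N}\big\|(\tfrac14\Delta)^Nf\big\|_{L^p}.
\end{equation}
\end{theorem}

The sharper form of this statement, in terms of majorization, is
Theorem~\ref{thm:berezin} below.

We turn to products, which are our main subject. For smooth symbols, the expansion
of $\Op_m[f]\Op_m[g]$ in a star product belongs to the general theory
\cite{BMS,Schlichenmaier}, and remainder bounds involving finitely many
derivatives were studied in \cite{BMMP,CP}. On $\CP^{d-1}$ the terms of the
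expansion are built from
\begin{equation}\label{eq:star}
 f\star_ng=2^{-n}\,\nabla^{(0,n)}f\cdot\nabla^{(n,0)}g,\qquad
 c_n=\frac{(m+d-1)!}{n!\,(n+m+d-1)!}.
\end{equation}
Here $\nabla^{(n,0)}$ and $\nabla^{(0,n)}$ are the parts of type $(n,0)$ and
$(0,n)$ of the $n$-fold Levi-Civita derivative, and the dot is the complex
bilinear contraction given by the metric.

\begin{theorem}[\cite{ASR}]\label{thm:2}
Let $m,N\in\N_0$, let $f,g$ belong to the Sobolev space $H^N(\CP^{d-1})$, and put
\begin{equation}
 \mathcal E_{m,N}[f,g]=\Op_m[f]\Op_m[g]-\sum_{n=0}^{N-1}(-1)^nc_n\Op_m[f\star_ng].
\end{equation}
\begin{enumerate}[label=\arabic*)]
\item For $g=\overline f$ the remainder satisfies
\begin{equation}
 0\leq(-1)^N\mathcal E_{m,N}[f,\overline f]\leq c_N\Op_m[f\star_N\overline f].
\end{equation}
\item In general $\mathcal E_{m,N}[f,g]=c_NA^*B$, where $A,B$ are operators from
$\Sym^m(\C^d)$ to a Hilbert space, and
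\begin{equation}
 A^*A\leq\Op_m[f\star_N\overline f],\qquad B^*B\leq\Op_m[\overline g\star_Ng].
\end{equation}
\end{enumerate}
\end{theorem}

The only earlier proof of Theorem~\ref{thm:2} known to us is the original one. It
decomposes the sections of a line bundle into irreducible representations,
computes the spectrum of a Casimir operator $D$, and approximates the projection
$P$ onto $\ker D$ by interpolation polynomials in $D$. These polynomials are
matched with the products $\star_n$ by a long induction on commutators of strings
of invariant vector fields on $\mathrm{SU}(d)$.

Our proof replaces these steps by two observations.
\begin{itemize}
\item If a function on the unit sphere is extended to $\C^d\setminus\{0\}$ so as
to have degree $n-1$ in the holomorphic variables, then its $n$th covariant
derivative of type $(n,0)$ becomes an ordinary partial derivative. Flat
derivatives commute, so one integration by parts relates order $n+1$ to order $n$
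(Lemma~\ref{lem:parts}).
\item After writing a section as $u=Pu+Dw$, this relation splits the $n$th term of
the expansion as $r_n+r_{n+1}$ with all $r_n\geq0$. The alternating sum
telescopes, and both inequalities can be read off (Proposition~\ref{prop:main}).
\end{itemize}
No operator is diagonalized, and no commutator is computed.

Let us indicate where the ingredients come from. We keep from \cite{ASR} the
reduction to a statement about $P$, in which derivatives pass through the
anti-holomorphic factor of a section, as well as the summation over $k$ in the
proof of Theorem~\ref{thm:1}. Lemma~\ref{lem:parts} is equivalent to the outcome
of the commutator computation in \cite{ASR}; what is different is its proof and
the way it is used. The forms in that lemma are those of the higher Laplacians of
Engli\v{s} and Peetre \cite{EP}, see also \cite{Schwarz}, and a product formula
for such operators on the unit ball is due to Peetre and Zhang \cite{PZ}. Choosing
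the degree of homogeneity so that a flat operator becomes an invariant one is the
idea behind Bol's lemma \cite{Bol} and the ambient construction of \cite{GJMS}.
Homogeneous coordinates were applied to star products on $\CP^{d-1}$ in
\cite{BBEW}. Finally, Proposition~\ref{prop:main} is an analogue of the
alternating Gaussian variance bounds of Houdr\'e and Kagan \cite{HK}. Ledoux
\cite{Ledoux} derived expansions of that kind from a recursion for iterated
gradients, and estimating $u-Pu$ by solving $Dw=u-Pu$ is the usual device of
H\"ormander's $L^2$ method \cite{Hormander}.

The paper is organized as follows. Section~\ref{sec:prep} sets up the calculus of
homogeneous functions, and Section~\ref{sec:quant} expresses the maps
\eqref{eq:Op} on the sphere. Theorem~\ref{thm:1} is proved in
Section~\ref{sec:berezin}. Section~\ref{sec:products}, which is independent of
Section~\ref{sec:berezin}, contains the proof of Theorem~\ref{thm:2}.
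Appendix~\ref{app} checks that our flat formulas agree with the Riemannian
definitions. No result of \cite{ASR} is used. We do not revisit the companion
estimates for $\Op_m\Hus_m$ obtained there.

\section{Preparations}\label{sec:prep}

\subsection{Homogeneous functions}

Let $\Sph\subset\C^d$ be the unit sphere with its invariant probability measure,
and let $\langle u,v\rangle=\int_\Sph\overline u\,v$. We say that a function $u$
on $\Sph$ has \emph{charge} $m$ if $u(\lambda x)=\overline\lambda^{\,m}u(x)$
whenever $|\lambda|=1$. Functions of charge $0$ are the functions on $\CP^{d-1}$.
We write $W^N$ for the functions of charge $m$ in the Sobolev space $H^N(\Sph)$.
The dependence on $m$ will often be left implicit.

A function $U$ on $\C^d\setminus\{0\}$ has \emph{bidegree} $(p,q)$ if
$U(\lambda x)=\lambda^p\overline\lambda^{\,q}U(x)$ for all $\lambda\neq0$. The
derivatives $\partial_i=\partial/\partial x_i$ and
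$\overline\partial_i=\partial/\partial\overline x_i$ lower $p$ and $q$,
respectively, by one, and Euler's identities read
\begin{equation}
 \sum_ix_i\partial_iU=pU,\qquad\sum_i\overline x_i\overline\partial_iU=qU.
\end{equation}
For each $p\in\Z$, a function $u$ of charge $m$ has exactly one extension of
bidegree $(p,p+m)$, namely
\begin{equation}
 u^{[p]}(x)=|x|^{2p+m}\,u(x/|x|).
\end{equation}
We define
\begin{equation}
 L=\sum_{i=1}^d\partial_i\overline\partial_i,\qquad
 Du=-\big(Lu^{[0]}\big)\big|_\Sph,\qquad\mu_p=p(p+m+d-1).
\end{equation}
The operator $D$ preserves the charge. The coefficients in \eqref{eq:star} satisfy
$c_0=1$ and $\mu_nc_n=c_{n-1}$ for $n\geq1$.

\begin{lemma}\label{lem:L}
If $u$ is smooth of charge $m$, then $Lu^{[p]}=\big((\mu_p-D)u\big)^{[p-1]}$.
\end{lemma}
\begin{proof}
Both sides have bidegree $(p-1,p-1+m)$, so it suffices to compare them on $\Sph$.
There the product rule for $u^{[p]}=|x|^{2p}u^{[0]}$ gives
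\[
 Lu^{[p]}=Lu^{[0]}+p\sum_i\big(x_i\partial_i+\overline x_i\overline\partial_i\big)u^{[0]}
 +p(p+d-1)u^{[0]}.
\]
By Euler's identities the middle term is $pmu$.
\end{proof}

We will integrate by parts in the following way. If $F_1,\dots,F_d$ are smooth on
$\C^d\setminus\{0\}$ and have a common bidegree, then
\begin{equation}\label{eq:div}
 \sum_i\overline x_iF_i=0\quad\Longrightarrow\quad\int_\Sph\sum_i\partial_iF_i=0.
\end{equation}
Indeed, the hypothesis says that the boundary terms in the divergence theorem for
the shell $1<|x|<2$ vanish. By homogeneity, the integral of
$\sum_i\partial_iF_i$ over the shell is a positive multiple of its integral over
$\Sph$.

\subsection{Higher derivatives}

For $I=(i_1,\dots,i_n)\in\{1,\dots,d\}^n$ we write $|I|=n$ and
$\partial_I=\partial_{i_1}\cdots\partial_{i_n}$. To a function $u$ of charge $m$
we attach the symmetric tensor $X_nu$ with components
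\begin{equation}
 (X_nu)_I=\big(\partial_Iu^{[n-1]}\big)\big|_\Sph,\qquad|I|=n,
\end{equation}
and we set
\begin{equation}
 Q_n(u,v)=\int_\Sph\sum_{|I|=n}\overline{(X_nu)_I}\,(X_nv)_I .
\end{equation}
Since $X_n$ is a differential operator of order $n$ with smooth coefficients,
$Q_n$ is a continuous non-negative Hermitian form on $W^N$ for $n\leq N$. Note
that $Q_0(u,v)=\langle u,v\rangle$.

The reason for the choice of the degree $n-1$ is that $n-1$ derivatives bring it
down to zero. Euler's identity then shows that, for $n\geq1$,
\begin{equation}\label{eq:horizontal}
 \sum_ix_i\,\partial_i\partial_Ju^{[n-1]}=0,\qquad|J|=n-1.
\end{equation}
In words, \emph{contracting any index of $X_nu$ with $x$ gives zero}.

For functions of charge $0$, the operators $X_n$ and $D$ are familiar ones.

\begin{lemma}\label{lem:geometry}
For $f,g\in H^n(\CP^{d-1})$ we have
\begin{equation}\label{eq:flatstar}
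 f\star_ng=\sum_{|I|=n}\overline{(X_n\overline f)_I}\,(X_ng)_I .
\end{equation}
On smooth functions of charge $0$ we have $D=-\frac14\Delta$.
\end{lemma}

This is a short computation at the origin of an affine chart, given in
Appendix~\ref{app}.

\subsection{Polynomials}

For $p\in\N_0$, let $\Pol_p$ consist of the restrictions to $\Sph$ of the
polynomials in $x,\overline x$ of bidegree $(p,p+m)$. Multiplication by $|x|^2$
shows that $\Pol_p\subset\Pol_{p+1}$. If $u\in\Pol_p$ and $n>p$, then $u^{[n-1]}$
is a polynomial of degree $n-1$ in the variables $x_i$, and therefore
\begin{equation}\label{eq:vanish}
 X_nu=0\qquad\text{for }u\in\Pol_p,\ n>p.
\end{equation}

\begin{lemma}\label{lem:poly}
\begin{enumerate}[label=\arabic*)]
\item The union of the spaces $\Pol_p$ is dense in $W^N$.
\item Every $u\in\Pol_p$ can be written as $u=h+Dw$ with $h\in\Pol_0$ and
$w\in\Pol_p$.
\end{enumerate}
\end{lemma}
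\begin{proof}
1) By the Weierstrass theorem for $C^N$ norms, polynomials are dense in
$H^N(\Sph)$. The average
$u\mapsto\frac1{2\pi}\int_0^{2\pi}e^{im\theta}u(e^{i\theta}\,\cdot\,)\,d\theta$
is a bounded projection onto $W^N$, and it sends each polynomial into some
$\Pol_p$.

2) For $p=0$ take $w=0$. For $p\geq1$ we have $\mu_p>0$, and Lemma~\ref{lem:L}
gives
\[
 u-D(u/\mu_p)=\mu_p^{-1}\big(Lu^{[p]}\big)\big|_\Sph\in\Pol_{p-1}.
\]
The claim follows by induction.
\end{proof}

\section{Quantization and symbol maps}\label{sec:quant}

Monomials of degree $m$ in $\overline x$ are mutually orthogonal on $\Sph$, and
$\int_\Sph|x^\alpha|^2=\alpha!/(m!\,d_m)$ for $|\alpha|=m$
\cite[Section~1.4]{Rudin}. Hence the map which sends $\psi\in\Sym^m(\C^d)$ to the
function $x\mapsto\sqrt{d_m}\,\langle x^{\otimes m},\psi\rangle$ is unitary onto
$\Pol_0$. We use it to identify the two spaces. Definition \eqref{eq:Op} becomes
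\begin{equation}\label{eq:toeplitz}
 \langle\phi,\Op_m[f]\psi\rangle=\int_\Sph f\,\overline\phi\,\psi,
 \qquad\phi,\psi\in\Pol_0.
\end{equation}
In particular $\Op_m[f]^*=\Op_m[\overline f]$, and $\Op_m[f]\psi=P(f\psi)$ for
$f\in L^2$, where $P$ is the orthogonal projection of $L^2(\Sph)$ onto $\Pol_0$.

The Berezin transformation is the integral operator
\begin{equation}
 \Ber_m[f](x)=\int_\Sph K_m(x,y)f(y)\,dy,\qquad
 K_m(x,y)=d_m|\langle x,y\rangle|^{2m}.
\end{equation}
Its kernel is non-negative and has integral $1$ in each variable, that is, it is
\emph{doubly stochastic}. Thus $\Ber_m$ is a contraction on every $L^p$. As $d_m$
grows only polynomially, $K_m$ tends to zero uniformly on
$\{|\langle x,y\rangle|\leq1-\varepsilon\}$ for each $\varepsilon>0$. It follows
that $\Ber_m[f]\to f$ uniformly for continuous $f$ on $\CP^{d-1}$, and then, by
density, in $L^1$ for all $f\in L^1(\CP^{d-1})$.

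\section{The Berezin transformation}\label{sec:berezin}

\begin{theorem}[\cite{ASR}]\label{thm:berezin}
Under the assumptions of Theorem~\ref{thm:1}, let
\[
 \rho=\Ber_m[f]-\sum_{n=0}^{N-1}\upsilon_{m,n}(\tfrac14\Delta)^nf,\qquad
 \tau=\upsilon_{m,N}(\tfrac14\Delta)^Nf .
\]
Then $\rho=T\tau$ for an operator $T$ with a doubly stochastic kernel.
Consequently $\|\rho\|_{L^p}\leq\|\tau\|_{L^p}$ for $1\leq p\leq\infty$, and
\begin{equation}\label{eq:convex}
 \int\varphi(\rho)\,dz\leq\int\varphi(\tau)\,dz\qquad
 \text{for every convex }\varphi\colon\C\to\R .
\end{equation}
\end{theorem}

Applied to convex functions of the real part, \eqref{eq:convex} is the
majorization $\rho\prec\tau$ for real $f$. Applied to increasing convex functions
of the modulus, it is the weak majorization $|\rho|\prec_w|\tau|$; see
\cite{Chong} for this description of the two relations.\footnote{The real-valued
statement is printed in \cite{ASR} with $(-\frac14\Delta)^N$ on the right. The
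proof given there yields $(\frac14\Delta)^N$, as here.}

\begin{proof}
Let $k\geq1$ and $\lambda_k=k(k+d-1)$. For a fixed unit vector $y$, the kernel
$K_k(x,y)$ is a polynomial of bidegree $(k,k)$ in $x$. Since
$kd_k=(k+d-1)d_{k-1}$,
\[
 LK_k=k^2d_k|\langle x,y\rangle|^{2k-2}=\lambda_kK_{k-1}.
\]
By Lemmas~\ref{lem:L} and~\ref{lem:geometry}, in charge $0$, this means that
$K_{k-1}-K_k=\lambda_k^{-1}\frac14\Delta K_k$ on $\CP^{d-1}$. The kernels are
symmetric, so integration against $f$ gives
$\Ber_{k-1}[f]-\Ber_k[f]=\lambda_k^{-1}\Ber_k[\frac14\Delta f]$.

From here we proceed as in \cite{ASR}. Summing over $k>m$ and using
$\Ber_k[f]\to f$, we obtain
\begin{equation}
 \Ber_m[f]=f+\sum_{k>m}\lambda_k^{-1}\Ber_k[\tfrac14\Delta f].
\end{equation}
By \eqref{eq:upsilon}, $\upsilon_{m,n}$ is the sum of
$(\lambda_{k_1}\cdots\lambda_{k_n})^{-1}$ over $m<k_1<\dots<k_n$. Substituting the
last formula into itself $N-1$ times therefore gives
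\begin{equation}
 \rho=\sum_{m<k_1<\dots<k_N}
 \frac{\Ber_{k_N}[(\tfrac14\Delta)^Nf]}{\lambda_{k_1}\cdots\lambda_{k_N}},
\end{equation}
with all series absolutely convergent in $L^1$. Hence $\rho=T\tau$, where $T$ is a
countable convex combination of the operators $\Ber_k$. Its kernel is doubly
stochastic, so $T$ is a contraction on $L^p$, and \eqref{eq:convex} follows from
Jensen's inequality.
\end{proof}

\section{Products of Toeplitz operators}\label{sec:products}

The following identity is the only computation needed in this section.

\begin{lemma}\label{lem:parts}
For smooth $u,v$ of charge $m$ and $n\in\N_0$:
\begin{equation}\label{eq:parts}
 Q_n(Du,v)=Q_{n+1}(u,v)+\mu_nQ_n(u,v).
\end{equation}
\end{lemma}
\begin{proof}
Let $U=u^{[n]}$, $V=v^{[n]}$ and
$F_i=\sum_{|I|=n}\overline{\partial_i\partial_IU}\;\partial_IV$. By
\eqref{eq:horizontal} with $n+1$ in place of $n$, we have
$\sum_i\overline x_iF_i=0$. Hence \eqref{eq:div} gives
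\[
 0=\int_\Sph\sum_i\partial_iF_i
 =Q_{n+1}(u,v)+\int_\Sph\sum_{|I|=n}\overline{\partial_ILU}\;\partial_IV .
\]
By Lemma~\ref{lem:L}, on $\Sph$ we have $\partial_ILU=(X_nu')_I$ with
$u'=(\mu_n-D)u$. Since $V=|x|^2v^{[n-1]}$, on $\Sph$ we also have
\[
 \partial_IV=(X_nv)_I+\sum_{s=1}^n\overline x_{i_s}\,\partial_{I(s)}v^{[n-1]},
\]
where $I(s)$ is $I$ with its $s$th entry removed. The $s$th summand contracts the
$s$th index of $X_nu'$ with $x$, so by \eqref{eq:horizontal} it contributes
nothing. The last integral is thus $Q_n(u',v)=\mu_nQ_n(u,v)-Q_n(Du,v)$.
\end{proof}

We now consider the signed remainder
\begin{equation}
 R_N(u,v)=(-1)^N\Big(\langle Pu,Pv\rangle-\sum_{n=0}^{N-1}(-1)^nc_nQ_n(u,v)\Big),
\end{equation}
which is a continuous Hermitian form on $W^N$.

\begin{proposition}\label{prop:main}
For $N\in\N_0$ and $u\in W^N$:
\begin{equation}\label{eq:main}
 0\leq R_N(u,u)\leq c_NQ_N(u,u).
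\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:poly} we may assume that $u=h+Dw$, with $h\in\Pol_0$ and $w$
smooth. For $\psi\in\Pol_0$, \eqref{eq:parts} and \eqref{eq:vanish} give
$\langle Dw,\psi\rangle=Q_1(w,\psi)=0$, so $h=Pu$. We put
\[
 r_0=\|h\|^2,\qquad r_n=c_{n-1}Q_n(w,u)\quad\text{for }n\geq1.
\]
If $n\geq1$, then $X_nh=0$, so $u$ may be replaced by $Dw$ in either argument of
$Q_n$. We do this in two ways, applying \eqref{eq:parts} each time. First,
\begin{equation}\label{eq:squares}
 \overline{r_n}=c_{n-1}Q_n(Dw,w)
 =c_{n-1}\big(Q_{n+1}(w,w)+\mu_nQ_n(w,w)\big)\geq0.
\end{equation}
Second, since $\mu_nc_n=c_{n-1}$,
\begin{equation}\label{eq:telescope}
 c_nQ_n(u,u)=c_nQ_n(Dw,u)=r_{n+1}+r_n .
\end{equation}
The outer terms of \eqref{eq:telescope} also agree for $n=0$, because
$\|u\|^2=\langle Dw,u\rangle+\langle h,u\rangle=r_1+r_0$.

The sum in the definition of $R_N(u,u)$ therefore telescopes, and it leaves
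$R_N(u,u)=r_N$. Now \eqref{eq:main} is the statement $0\leq r_N\leq r_N+r_{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\phi,\psi\in\Pol_0$, so that $\overline f\phi$ and $g\psi$ lie in $W^N$. We
have $(g\psi)^{[n-1]}=g^{[n-1]}\psi^{[0]}$, and $\psi^{[0]}$ is a polynomial in
$\overline x$ alone. Hence $X_n(g\psi)=\psi X_ng$, and likewise
$X_n(\overline f\phi)=\phi X_n\overline f$. By \eqref{eq:flatstar} and
\eqref{eq:toeplitz}, for $n\leq N$,
\begin{align}
 \langle\phi,\Op_m[f\star_ng]\psi\rangle&=Q_n(\overline f\phi,g\psi),\label{eq:dict}\\
 \langle\phi,\Op_m[f]\Op_m[g]\psi\rangle&=\langle P(\overline f\phi),P(g\psi)\rangle .
\end{align}
It follows that
\begin{equation}\label{eq:ER}
 \langle\phi,\mathcal E_{m,N}[f,g]\psi\rangle=(-1)^NR_N(\overline f\phi,g\psi).
\end{equation}

1) Take $g=\overline f$ and $\psi=\phi$ in \eqref{eq:dict} and \eqref{eq:ER}, and
apply Proposition~\ref{prop:main} to $u=\overline f\phi$.

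2) By the lower bound in \eqref{eq:main}, the form $c_N^{-1}R_N$ is a semi-inner
product on the finite-dimensional space $\overline f\Pol_0+g\Pol_0$. Dividing by
its null vectors we get a Hilbert space, in which we denote the class of $u$ by
$[u]$. Let
\[
 A\phi=(-1)^N[\overline f\phi],\qquad B\psi=[g\psi].
\]
Then \eqref{eq:ER} says that $\mathcal E_{m,N}[f,g]=c_NA^*B$. The upper bound in
\eqref{eq:main}, together with \eqref{eq:dict}, gives
\begin{align*}
 \|A\phi\|^2&\leq Q_N(\overline f\phi,\overline f\phi)
 =\langle\phi,\Op_m[f\star_N\overline f]\phi\rangle,\\
 \|B\psi\|^2&\leq Q_N(g\psi,g\psi)
 =\langle\psi,\Op_m[\overline g\star_Ng]\psi\rangle.\qedhere
\end{align*}
\end{proof}

We close by noting that the proof also exhibits cases of equality. If
$u\in\Pol_N$, then $r_{N+1}=0$ by \eqref{eq:vanish}, so
$R_N(u,u)=c_NQ_N(u,u)$. Hence all the upper bounds in Theorem~\ref{thm:2} are
attained when $f$ and $g$ are restrictions of polynomials of bidegree $(N,N)$. The
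two sides need not vanish: for $g=(x_1\overline x_2)^N$ we have
$\partial_1^Ng^{[N-1]}=N!$ at the point $(0,1,0,\dots,0)$.

\appendix
\section{Covariant derivatives on complex projective space}\label{app}

Here we prove Lemma~\ref{lem:geometry}. By density we may take $f,g$ smooth. Both
assertions are invariant under the unitary group, so it is enough to check them at
$e_1=(1,0,\dots,0)$.

We use the chart $\zeta=(\zeta_2,\dots,\zeta_d)\mapsto[1:\zeta]$ and write
$\tilde g(\zeta)=g([1:\zeta])$. In this chart the metric is the Fubini--Study
metric with potential $\log(1+|\zeta|^2)$. It is Euclidean at $\zeta=0$, where the
coordinate differentials pair as $d\zeta_j\cdot d\overline\zeta_k=2\delta_{jk}$.
Its only nonzero Christoffel symbols are
\begin{equation}
 \Gamma_{jk}^l=-\frac{\delta_j^l\,\overline\zeta_k+\delta_k^l\,\overline\zeta_j}{1+|\zeta|^2}
\end{equation}
and their complex conjugates.

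Let $\mathcal I$ be the ideal of smooth functions generated by
$\overline\zeta_2,\dots,\overline\zeta_d$. It is stable under the derivatives
$\partial/\partial\zeta_j$, and its elements vanish at $0$. Since
$\Gamma_{jk}^l\in\mathcal I$, induction on $n$ shows that
$(\nabla^{(n,0)}g)_J\equiv\partial_J\tilde g$ modulo $\mathcal I$ for
$J\in\{2,\dots,d\}^n$. Moreover,
\[
 g^{[n-1]}(1,\zeta)=(1+|\zeta|^2)^{n-1}\tilde g(\zeta)\equiv\tilde g(\zeta)
 \pmod{\mathcal I}.
\]
Therefore
\begin{equation}
 (\nabla^{(n,0)}g)_J(0)=\partial_J\tilde g(0)=(X_ng)_J(e_1).
\end{equation}
The components of $X_ng(e_1)$ with an index equal to $1$ vanish by
\eqref{eq:horizontal}. The same holds for $\overline f$, and
$\nabla^{(0,n)}f=\overline{\nabla^{(n,0)}\overline f}$. The $n$ metric
contractions in \eqref{eq:star} produce the factor $2^n$, and
\eqref{eq:flatstar} follows.

Finally, $g^{[0]}$ is constant on the punctured complex line through $e_1$, so
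$\partial_1\overline\partial_1g^{[0]}(e_1)=0$. As the Christoffel symbols vanish
at $0$,
\[
 -Dg(e_1)=\sum_{j=2}^d\partial_j\overline\partial_j\tilde g(0)=\tfrac14\Delta g(e_1).
\]
This completes the proof of Lemma~\ref{lem:geometry}.

\end{document}
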